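# The New Intersection Theorem and Bass's conjecture fail for Gorenstein dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noetherian local ring is the quotient, by an ideal of finite length, of a local ring that has a nonzero totally reflexive module of finite length and a nonzero Gorenstein injective module of finite length. Hence the Gorenstein analogues of the New Intersection Theorem and of Bass's conjecture are false in every positive dimension. This answers questions of Christensen, of Takahashi, and of Christensen, Foxby and Holm. The totally reflexive module is the quotient by a quasi-complete intersection ideal, so the dimension formula for such ideals conjectured by Avramov, Henriques and Şega also fails. We also obtain counterexamples that are unique factorization domains, and we show that the Peskine–Szpiro dimension inequality fails over complete intersections of codimension two.

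## 1. Introduction

Rings are commutative, and local rings are noetherian. We write $\mathfrak m_R$ for the maximal ideal of a local ring $R$ and $E_R$ for the injective hull of its residue field, and we put $(-)^\vee=\operatorname{Hom}_R(-,E_R)$.

### The questions

The New Intersection Theorem [PS, Ro] says that a finite free complex with nonzero homology of finite length has length at least $\dim R$. It implies that $R$ is Cohen–Macaulay if it has a nonzero module of finite length and finite projective dimension. It also implies Bass's conjecture: $R$ is Cohen–Macaulay if it has a nonzero finitely generated module of finite injective dimension. Whether these results extend to Gorenstein homological dimensions is a long-standing problem.

We recall the definitions [AB, EJ, C]. A complex $\mathbf T$ of finite free $R$-modules is *totally acyclic* if $\mathbf T$ and $\mathbf T^*=\operatorname{Hom}_R(\mathbf T,R)$ are exact. A module is *totally reflexive* if it is the cokernel of a differential in such a complex. A module is *Gorenstein injective* if it is the kernel of a differential in an exact complex of injective modules that stays exact under $\operatorname{Hom}_R(E,-)$ for all injective $E$. Resolutions by totally reflexive modules define the G-dimension. Coresolutions by Gorenstein injective modules define the Gorenstein injective dimension $\operatorname{Gid}$.

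**Question 1** ([C]; [T2, Question A]; [CFH, Question 1.31]). If $R$ has a nonzero module of finite length and finite G-dimension, is $R$ Cohen–Macaulay?

**Question 2** ([T2, Question B]; [CFH, Question 3.26]). If $R$ has a nonzero finitely generated module of finite Gorenstein injective dimension, is $R$ Cohen–Macaulay?

**Question 3** ([DMTT]; [Fa, §1.4]). If a complex $0\to G_s\to\dots\to G_0\to0$ of totally reflexive modules has nonzero homology of finite length, is $\dim R\le s$?

Question 1 is also asked for Cohen–Macaulay modules in place of modules of finite length. A positive answer is conjectured in [GHT, §6] and [DMTT].

An ideal $I$ is *quasi-complete intersection* (q.c.i.) if the Koszul homology $H_*$ on a generating set of $I$ has $H_1$ free over $R/I$ and $H_*=\bigwedge_{R/I}H_1$; see [AHS, 1.1]. The map $R\to R/I$ is then quasi-Gorenstein in the sense of [AF], and in particular $R/I$ has finite G-dimension; see [AHS, §2].

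**Question 4** (conjectured in [AHS, §4]). Does every q.c.i. ideal satisfy $\operatorname{grade}I=\dim R-\dim R/I$?

### What was known

Nakamura, Takahashi and Yassemi [NTY, Theorem 3.2], refining [SY], proved that
$$\dim R\le \operatorname{ldim}_RM+\operatorname{G^*-dim}_RM \tag{1.1}$$
for nonzero finitely generated $M$. Here $\operatorname{ldim}_RM\le\dim_RM$ is their little dimension, and $\operatorname{G^*-dim}$ is the upper Gorenstein dimension, which lies between G-dimension and projective dimension. So Question 1 has a positive answer for upper Gorenstein dimension. The following positive cases were also known.

- Question 1, when the ring or the module has type one [T1].
- Question 2, when the module has dimension $\dim R$ [T2, Y] or is cyclic [FF].
- Question 3, over quasi-specializations of G-regular rings [DMTT].
- Question 4, when $R/I$ has finite complete intersection dimension, or $I$ is exact or quasi-homogeneous [AHS, Theorem 4.1].

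In a different direction, Ma [Ma] recently disproved the Peskine–Szpiro dimension inequality for modules of finite projective dimension. KC [KC] gave further counterexamples, including some over a Gorenstein ring. Both authors glue modules of the kind discovered in [DHM].

### Results

All four questions have negative answers. In fact, their hypotheses put no restriction at all on the punctured spectrum.

**Theorem A.** *Let $B$ be any local ring and let $n>\dim B$ be an integer. There exist a local ring $R$, a surjection $R\to B$ whose kernel has finite length, and an $\mathfrak m_R$-primary ideal $I$, minimally generated by $n$ elements, such that:*

1. *$R/I$ is a nonzero totally reflexive $R$-module of finite length;*
2. *$(R/I)^\vee$ is a nonzero Gorenstein injective $R$-module of finite length;*
3. *$I$ is a q.c.i. ideal of grade $0$.*

*In particular, $\operatorname{depth}R=0$ and $\dim R=\dim B$.*

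Every $B$ of positive dimension gives a counterexample to all four questions. For Question 3, take $s=0$ and $G_0=R/I$. For instance, there is a counterexample with $R_{\mathrm{red}}=k[[x]]$, for any field $k$. The theorem also shows that (1.1) fails by an arbitrarily large amount if $\operatorname{G^*-dim}$ is replaced by G-dimension, and that the Cohen–Macaulay property does not descend along quasi-Gorenstein homomorphisms.

**Corollary B.** *Let $0\le g\le h<n$ be integers.*

1. *For every field $k$ there is a local ring $R$, essentially of finite type over $k$, of depth $g$ and dimension $h$, with an $\mathfrak m_R$-primary q.c.i. ideal $I$ minimally generated by $n$ elements. Moreover $\operatorname{G-dim}_RR/I\le g$ and $\operatorname{Gid}_R(R/I)^\vee\le g$.*
2. *If $g\ge2$, there is a local unique factorization domain of depth $g$ and dimension $h$ that has such an ideal.*

*Apart from $g=h=n$, no other triples (depth, dimension, number of generators) occur for $\mathfrak m_R$-primary q.c.i. ideals.*

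Hochster [Ho] proved the Peskine–Szpiro dimension inequality over hypersurfaces in equicharacteristic or unramified regular local rings. The next result shows that it fails in every codimension $c\ge2$, and it determines the optimal replacement.

**Corollary C.** *Let $c\ge1$, and let $Q$ be the quotient of a regular local ring containing a field by a regular sequence of length $c$. If $M,N$ are nonzero finitely generated $Q$-modules, $\operatorname{pd}_QM<\infty$, and $M\otimes_QN$ has finite length, then*
$$\dim M+\dim N\le\dim Q+c-1.$$
*For every $c$ and over every field, equality holds for some such $Q$ and some cyclic $M$ and $N$.*

The upper bound follows from Hochster's argument. What is new is that it is attained.

### The method

The simplest case uses the complete intersection
$$Q=k[[x,y,a,b,c,d]]/(ax+by,\ cx+dy).$$
Its spectrum contains the four-dimensional component $x=y=0$ and the plane $a=b=c=d=0$. These meet only at the origin, and away from the origin the plane lies in the regular locus of $Q$. We show that a line in this plane can be thickened at the origin to a *ring* $R$ of finite projective dimension over $Q$. The maximal Cohen–Macaulay $Q$-module $Q/(x,y)$ then becomes, after base change, a totally reflexive $R$-module of finite length.

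Section 2 constructs such thickenings as modules. It adapts the extension of perfect complexes from an open set, due to Thomason and Trobaugh [TT] (see also [Ne]), and the passage from perfect complexes to modules used by Roberts and Srinivas [RS]. Section 3 contains the main new step, which replaces the module by a commutative algebra. Section 4 applies this to the generic pair of nested complete intersections, a standard source of q.c.i. ideals (compare [KS]). The idea of using a support that meets a component only at the closed point was prompted by [Ma] and [KC], but the proofs do not depend on those papers or on [DHM].

## 2. Modules of finite projective dimension

In this section $(Q,\mathfrak m)$ is a Gorenstein local ring of dimension $D$. We work in the derived category $\mathcal D$ of $Q$-complexes with finitely generated total homology. Grading is homological, with $H_i(X[1])=H_{i-1}(X)$. A complex is *perfect* if it is isomorphic in $\mathcal D$ to a bounded complex of finite free modules. A parameter ideal $\mathfrak q$ is generated by a regular sequence, so both $\mathfrak q$ and $Q/\mathfrak q$ are perfect.

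A morphism in $\mathcal D$ is a *punctured isomorphism* if it becomes an isomorphism at every prime $\mathfrak p\ne\mathfrak m$. Equivalently, its cone has homology of finite length. A finitely generated module $M$ is *extendable* if there is a punctured isomorphism $F\to M$ with $F$ perfect.

**Lemma 2.1.** *Let $\xi\colon X\to Y$ be a morphism in $\mathcal D$. Assume that $\operatorname{Hom}_{\mathcal D}(X[i],Y)$ has finite length for $0\le i\le D$. Then, for some parameter ideal $\mathfrak q$, the morphism $\xi$ factors through $X\to (Q/\mathfrak q)\otimes^{\mathbf L}X$. Equivalently, the composite $\mathfrak q\otimes^{\mathbf L}X\to X\to Y$ is zero.*

The hypothesis holds, in particular, if $X$ is perfect and $Y$ has homology of finite length.

*Proof.* Fix a system of parameters $u_1,\dots,u_D$. We choose inductively powers $t_j$ of $u_j$ and extensions of $\xi$ to morphisms
$$\xi_j\colon X_j=K(t_1,\dots,t_j)\otimes X\longrightarrow Y,$$
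where $K$ denotes the Koszul complex. Start with $\xi_0=\xi$.

Let $j<D$. The complex $X_j$ has a finite filtration whose quotients are finite sums of the $X[i]$ with $0\le i\le j$. So $\operatorname{Hom}_{\mathcal D}(X_j,Y)$ has finite length, and some power $t_{j+1}$ of $u_{j+1}$ kills $\xi_j$. Hence $\xi_j$ extends to the cone of multiplication by $t_{j+1}$ on $X_j$, which is $X_{j+1}$.

Finally, $K(t_1,\dots,t_D)$ is a free resolution of $Q/\mathfrak q$ for $\mathfrak q=(t_1,\dots,t_D)$. ∎

**Lemma 2.2.** *Let $M'\to M$ be a surjection of finitely generated modules whose kernel has finite length. If $M$ is extendable, then so is $M'$.*

*Proof.* Let $F\to M$ be a punctured isomorphism with $F$ perfect, and let $C$ be the cone of $M'\to M$. By Lemma 2.1, the composite $\mathfrak q\otimes^{\mathbf L}F\to F\to M\to C$ vanishes for some parameter ideal $\mathfrak q$. So the punctured isomorphism $\mathfrak q\otimes^{\mathbf L}F\to M$ lifts to $M'$. The lift is a punctured isomorphism with perfect source. ∎

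The next lemma is our source of extendable modules.

**Lemma 2.3.** *Let $M$ be a finitely generated module with $\operatorname{pd}_{Q_{\mathfrak p}}M_{\mathfrak p}<\infty$ for all primes $\mathfrak p\neq\mathfrak m$. If $y\in\mathfrak m$ is a nonzerodivisor on $M$, then $M/yM$ is extendable.*

*Proof.* Put $s=2D+1$ and take a resolution of $M$ by finite free modules. Let $G$ be its subcomplex in degrees less than $s$, and let $\Omega$ be the $s$-th syzygy. There is an exact triangle
$$G\xrightarrow{\ \alpha\ }M\xrightarrow{\ \xi\ }\Omega[s]\longrightarrow G[1].$$
For $0\le i\le D$ we have $s-i>D$. So $\operatorname{Hom}_{\mathcal D}(M[i],\Omega[s])=\operatorname{Ext}^{s-i}_Q(M,\Omega)$ vanishes at all nonmaximal primes, and therefore has finite length.

Choose $\mathfrak q$ for $\xi$ as in Lemma 2.1, and write $\iota_X\colon\mathfrak q\otimes^{\mathbf L}X\to X$ for the natural map. Since $\xi\iota_M=0$, there is a morphism $\sigma\colon\mathfrak q\otimes^{\mathbf L}M\to G$ with $\alpha\sigma=\iota_M$. Define
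$$\delta=\iota_G+(y-1)\,\sigma\circ(\mathfrak q\otimes^{\mathbf L}\alpha)\colon\ \mathfrak q\otimes^{\mathbf L}G\longrightarrow G.$$
Naturality of $\iota$ gives $\alpha\delta=y\,\alpha\iota_G$. Thus $\pi\alpha\delta=0$, where $\pi\colon M\to M/yM$ is the projection. So $\pi\alpha$ factors through a morphism $\varphi\colon F\to M/yM$, where $F=\operatorname{cone}(\delta)$. The complex $F$ is perfect.

Now localize at a prime $\mathfrak p\ne\mathfrak m$. Then $\iota$ is a natural isomorphism, which we use as an identification. The morphism $\sigma$ becomes a section of $\alpha$, and $\delta=1+(y-1)\sigma\alpha$. We have
$$H(G_{\mathfrak p})=\sigma(M_{\mathfrak p})\oplus\ker H(\alpha_{\mathfrak p}),$$
and $\delta$ acts as $y$ on the first summand and as the identity on the second. In particular $H(\delta_{\mathfrak p})$ is injective, so $H(F_{\mathfrak p})=\operatorname{coker}H(\delta_{\mathfrak p})$. The map $\pi\alpha$ identifies this cokernel with $(M/yM)_{\mathfrak p}$. Hence $\varphi$ is a punctured isomorphism. ∎

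**Proposition 2.4.** *If $M$ is extendable, there is an exact sequence of finitely generated modules*
$$0\to L\to N\to M\to0$$
*with $\operatorname{pd}_QN<\infty$ and $L$ of finite length.*

*Proof.* Choose an exact triangle $C\to F\to M\to C[1]$ with $F$ perfect and $H(C)$ of finite length.

*Step 1: removing homology in negative degrees.* Suppose that the lowest nonzero homology of $C$ lies in degree $i<0$. Choose a morphism $Q^r[i]\to C$ that is surjective on $H_i$. By Lemma 2.1 it factors through a morphism $W[i]\to C$, where $W=(Q/\mathfrak q)^r$ for some parameter ideal $\mathfrak q$.

Let $C'$ be the cone of $W[i]\to C$, and let $F'$ be the cone of the composite $W[i]\to F$. The octahedral axiom gives an exact triangle $C'\to F'\to M\to C'[1]$. Here $F'$ is perfect, $H(C')$ has finite length, and $H_j(C')=0$ for $j\le i$.

After finitely many such steps we have $H_j(C)=0$ for all $j<0$. Then
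$$H_j(F)=0\ \text{ for } j<0,\qquad\text{and}\qquad H_0(F)\to M\ \text{ is surjective}. \tag{2.1}$$

*Step 2: removing homology in positive degrees.* Represent $F$ by a bounded complex of finite free modules. Suppose that its highest nonzero homology lies in degree $s>0$. The module $H_s(F)$ has finite length, so it embeds in $E_Q^r$ for some $r$. Extend this embedding to a map $F_s/\partial F_{s+1}\to E_Q^r$.

The image of this map is finitely generated, so it is killed by some parameter ideal $\mathfrak q$. Since $Q/\mathfrak q$ is an artinian Gorenstein ring, $(0:_{E_Q}\mathfrak q)\cong Q/\mathfrak q$. We obtain a chain map $F\to W[s]$, with $W=(Q/\mathfrak q)^r$, that is injective on $H_s$.

Complete it to an exact triangle $F'\to F\to W[s]\to F'[1]$. Then $F'$ is perfect, $F'\to F$ is a punctured isomorphism, and $H_j(F')=0$ for $j\ge s$. The map $H_j(F')\to H_j(F)$ is surjective for $j=s-1$ and bijective for $j<s-1$. As $s-1\ge0$, the composite $F'\to M$ still satisfies (2.1).

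After finitely many such steps, $F$ has homology only in degree zero. Take $N=H_0(F)$. ∎

## 3. From modules to rings

**Theorem 3.1.** *Let $(Q,\mathfrak m)$ be a Gorenstein local ring, and let $J\subseteq\mathfrak m$ be an ideal such that $B=Q/J$ is extendable. Then there is a commutative, local, module-finite $Q$-algebra $R$ with $\operatorname{pd}_QR<\infty$, together with a surjection of $Q$-algebras $R\to B$ whose kernel has finite length.*

*Proof.* We use induction on $\dim Q$. If $\dim Q=0$, take $R=Q$.

Let $\dim Q>0$. Proposition 2.4 gives an exact sequence
$$0\to L\to N\xrightarrow{\ \varphi\ }B\to0$$
with $\operatorname{pd}_QN<\infty$ and $L$ of finite length. Choose $e\in N$ with $\varphi(e)=1$. Then $N=Qe+L$ and $Je\subseteq L$.

By prime avoidance, choose $t\in\mathfrak m$ outside the associated primes of $Q$ and outside the nonmaximal associated primes of $B$. After replacing $t$ by a power, we have:

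- $tL=0$;
- $t$ is a nonzerodivisor on $Q$;
- $(0:_Bt)$ has finite length.

*Step 1: realizing $N$ as an ideal of a ring.* Let $Q\ltimes L$ be the trivial extension, with product $(q,l)(q',l')=(qq',ql'+q'l)$. Put
$$\mathfrak a=\{(tj,-je): j\in J\}.$$
This is an ideal, because $tL=0$ gives
$$(q,l)(tj,-je)=(tqj,\,-qje+tjl)=(tqj,\,-qje).$$
Set
$$S=(Q\ltimes L)/\mathfrak a,\qquad \mathfrak b=(tQ\oplus L)/\mathfrak a.$$
Then $S$ is a local module-finite $Q$-algebra, and $\mathfrak b$ is an ideal with $S/\mathfrak b=Q/tQ$.

Since $t$ is a nonzerodivisor on $Q$, the rule $(tq,l)\mapsto qe+l$ defines a $Q$-linear surjection $tQ\oplus L\to N$. We have $qe+l=0$ exactly when $q\in J$ and $l=-qe$. So the kernel is $\mathfrak a$, and
$$\mathfrak b\cong N\quad\text{as $Q$-modules}.$$

*Step 2: cutting $S$ down to a thickening of $B$.* The rule $(q,l)\mapsto q+J$ defines a surjection of $Q$-algebras $\psi\colon S\to B$. Its kernel is $JS+L'$, where $L'$ is the image of $0\oplus L$.

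Under the isomorphism $\mathfrak b\cong N$, the restriction of $\psi$ to $\mathfrak b$ is $t\varphi$. This map has a kernel of finite length, because $L$ and $(0:_Bt)$ have finite length. Hence $JS\cap\mathfrak b$ has finite length. By the Artin–Rees lemma there is an integer $s$ with
$$\mathfrak m^sJS\cap\mathfrak b=0.$$
Put
$$S'=S/\mathfrak m^sJS,\qquad \overline Q=Q/tQ,\qquad \overline B=Q/(tQ+\mathfrak m^sJ).$$
Then $\psi$ induces a surjection $S'\to B$, and its kernel $(JS+L')/\mathfrak m^sJS$ has finite length. The ideal $\mathfrak b$ maps injectively into $S'$. So we have an exact sequence
$$0\to N\to S'\to\overline B\to0 \tag{3.1}$$
in which $S'\to\overline B$ is a homomorphism of $Q$-algebras.

*Step 3: applying the induction hypothesis.* The ring $\overline Q$ is Gorenstein of dimension $\dim Q-1$, and $\overline Q\otimes^{\mathbf L}_QN$ is a perfect $\overline Q$-complex. The natural morphism
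$$\overline Q\otimes^{\mathbf L}_QN\longrightarrow B/tB$$
is a punctured isomorphism over $\overline Q$. Indeed, at a nonmaximal prime $\mathfrak p$ we have $N_{\mathfrak p}\cong B_{\mathfrak p}$, and $t$ is a nonzerodivisor on this module. Thus $B/tB$ is extendable over $\overline Q$.

The surjection $\overline B\to B/tB$ has a kernel of finite length. By Lemma 2.2, the cyclic module $\overline B$ is also extendable over $\overline Q$. By induction there is a local module-finite $\overline Q$-algebra $\overline R$ with $\operatorname{pd}_{\overline Q}\overline R<\infty$, and a surjection of algebras $\overline R\to\overline B$ whose kernel $\overline L$ has finite length.

*Step 4: gluing.* Define
$$R=S'\times_{\overline B}\overline R.$$
This is a $Q$-subalgebra of $S'\times\overline R$, so it is module-finite over $Q$. It is local, since an element of $R$ is a unit exactly when its image in the local ring $\overline B$ is a unit. By (3.1), the two projections give exact sequences
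$$0\to N\to R\to\overline R\to0,\qquad 0\to\overline L\to R\to S'\to0.$$
We have $\operatorname{pd}_QN<\infty$ and $\operatorname{pd}_Q\overline R\le\operatorname{pd}_{\overline Q}\overline R+1<\infty$. So the first sequence gives $\operatorname{pd}_QR<\infty$. The second sequence and Step 2 show that $R\to S'\to B$ is surjective with a kernel of finite length. ∎

## 4. Proof of Theorem A

We first record two standard facts about a local ring $R$.

**4.1. Completion.** The assignment $I\mapsto I\widehat R$ is a bijection from the $\mathfrak m_R$-primary ideals of $R$ to the $\mathfrak m_{\widehat R}$-primary ideals of $\widehat R$. By faithful flatness, corresponding ideals have the same grade and the same minimal number of generators, and their quotients have the same G-dimension. One is q.c.i. if and only if the other is [AHS, Lemma 1.3].

**4.2. Matlis duality.** If $M$ is totally reflexive, then $M^\vee$ is Gorenstein injective. To see this, let $M$ be a cokernel in a totally acyclic complex $\mathbf T$. Then $M^\vee$ is a kernel in the exact complex of injective modules $\mathbf T^\vee$. For every injective module $E$, the complex
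$$\operatorname{Hom}_R(E,\mathbf T^\vee)\cong(\mathbf T\otimes_RE)^\vee\cong\operatorname{Hom}_R(\mathbf T^*,E)^\vee$$
is exact, as required. Dualizing a resolution now gives $\operatorname{Gid}_RM^\vee\le\operatorname{G-dim}_RM$ for every finitely generated $M$.

In Steps 1–3 we assume that $B$ is a quotient of a regular local ring $P$. Step 4 removes this assumption.

### Step 1: an auxiliary complete intersection

Take indeterminates $X_j$ and $A_{ij}$ for $1\le i,j\le n$, and set
$$\widetilde P=P[X,A]_{(\mathfrak m_P,X,A)},\qquad f_i=\sum_{j=1}^nA_{ij}X_j,\qquad Q=\widetilde P/(f_1,\dots,f_n).$$
Put $V=Q/(X)Q=P[A]_{(\mathfrak m_P,A)}$. We need three properties.

**(a)** *The ring $Q$ is a complete intersection, hence Gorenstein, and $V$ is a maximal Cohen–Macaulay $Q$-module.*

Factor out of $\widetilde P$ the ideal $\mathfrak m_P$, the $A_{ij}$ with $i\ne j$, and the elements $A_{ii}-X_i$. The result is a regular local ring of dimension $n$, in which the $f_i$ become the parameters $X_i^2$. So $f_1,\dots,f_n$ is part of a system of parameters of $\widetilde P$, and hence is a regular sequence. It follows that $\dim Q=\dim P+n^2=\dim V$. Since $V$ is a regular local ring, (a) follows.

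**(b)** *If a prime $\mathfrak p$ of $Q$ does not contain $(X)Q$, then $Q_{\mathfrak p}$ is regular.*

If $X_j\notin\mathfrak p$, the equations $f_i=0$ can be solved for $A_{1j},\dots,A_{nj}$. So $Q_{\mathfrak p}$ is a localization of a polynomial ring over $P$.

**(c)** *The Koszul homology algebra $H_*(X;Q)$ is isomorphic to $\bigwedge_V(V^n)$.*

Both $X$ and $f$ are regular sequences in $\widetilde P$. So there are isomorphisms of graded algebras
$$H_*(X;Q)\cong H_*(X,f;\widetilde P)\cong H_*(f;V).$$
The $f_i$ are zero in $V$, which gives (c).

### Step 2: construction of $R$

Since $n-1\ge\dim B$, we can choose $b_1,\dots,b_{n-1}\in\mathfrak m_B$ generating an $\mathfrak m_B$-primary ideal. Let $B'=B[y]_{(\mathfrak m_B,y)}$, where $y$ is an indeterminate. Extend $P\to B$ by
$$A_{ij}\mapsto0,\qquad X_j\mapsto b_j\quad(j<n),\qquad X_n\mapsto y.$$
All the $f_i$ map to zero, so this defines a surjective local homomorphism $Q\to B'$.

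The ideal $(X)B'$ is $\mathfrak m_{B'}$-primary. So no nonmaximal prime in $\operatorname{Supp}_QB'$ contains $(X)Q$. By (b), the module $B'$ has finite projective dimension at every nonmaximal prime of $Q$.

The element $X_n$ is a nonzerodivisor on $B'$. By Lemma 2.3, the cyclic $Q$-module $B=B'/X_nB'$ is extendable. Theorem 3.1 now gives a local module-finite $Q$-algebra $R$ with $\operatorname{pd}_QR<\infty$, and a surjection of $Q$-algebras $R\to B$ whose kernel has finite length.

This kernel is a proper ideal of finite length, so it is nilpotent. Hence $\dim R=\dim B$. Put $I=(X)R$. Its image in $B$ is $(b_1,\dots,b_{n-1})$, so $I$ is $\mathfrak m_R$-primary. Thus $R/I$ is nonzero and has finite length.

### Step 3: the properties of $I$

Maximal Cohen–Macaulay modules over a Gorenstein local ring are totally reflexive. By (a), there is a totally acyclic $Q$-complex $\mathbf T$ with $V=\operatorname{coker}(\mathbf T_1\to\mathbf T_0)$.

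An exact complex of free modules stays exact when tensored with a module of finite projective dimension. This follows by induction on the projective dimension. Therefore both
$$\mathbf T\otimes_QR\qquad\text{and}\qquad\operatorname{Hom}_R(\mathbf T\otimes_QR,R)\cong\mathbf T^*\otimes_QR$$
are exact. So $R/I=V\otimes_QR$ is totally reflexive over $R$. This proves assertion (1), and assertion (2) follows from 4.2.

The exactness of $\mathbf T\otimes_QR$ also gives
$$\operatorname{Tor}_i^Q(V,R)=0\quad\text{for all } i>0. \tag{4.1}$$
By (c) and (4.1), the spectral sequence
$$\operatorname{Tor}^Q_p(H_q(X;Q),R)\Longrightarrow H_{p+q}(X;R)$$
is concentrated in the column $p=0$. So the natural map of algebras $H_*(X;Q)\otimes_QR\to H_*(X;R)$ is bijective, and
$$H_*(X;R)\cong\textstyle\bigwedge_{R/I}\big((R/I)^n\big).$$
Thus $I$ is q.c.i. Since $(0:_RI)=H_n(X;R)\ne0$, the ideal $I$ has grade $0$, and $\operatorname{depth}R=0$. This proves assertion (3).

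Equation (4.1) also gives $I\cong (X)Q\otimes_QR$. The $f_i$ lie in the square of the maximal ideal of $\widetilde P$, so the $X_j$ minimally generate $(X)Q$. As $Q\to R$ is local, $I$ is minimally generated by $n$ elements.

### Step 4: arbitrary $B$

By Cohen's structure theorem, Steps 1–3 apply to $\widehat B$. They give a surjection $R'\to\widehat B$ with a kernel $L$ of finite length, and an ideal $I'\subset R'$ with the stated properties. The ring $R'$ is complete, because $L$ and $R'/L$ are.

Let $R\subseteq R'$ be the preimage of $B\subseteq\widehat B$. Then $L$ is a nilpotent ideal of $R$ with $R/L=B$. So $R$ has a unique maximal ideal, and it has the same residue field as $R'$. It follows that $L$ has finite length over $R$, and hence that $R$ is noetherian.

The local inclusion $R\to R'$ extends to a map $\widehat R\to R'$. This gives a morphism from the exact sequence $0\to L\to\widehat R\to\widehat B\to0$ to the exact sequence $0\to L\to R'\to\widehat B\to0$, which is the identity at both ends. Thus $\widehat R\cong R'$. By 4.1 and 4.2, the ideal $I=I'\cap R$ has the required properties. ∎

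## 5. Proofs of the corollaries

### Proof of Corollary B

(1) Apply Steps 1–3 of Section 4 to $B=P=k[x_1,\dots,x_{h-g}]_{(x)}$, with $n-g$ in place of $n$. We get a local ring $R_0$, essentially of finite type over $k$, of depth $0$ and dimension $h-g$, together with an ideal $I_0$. Put
$$R=R_0[u_1,\dots,u_g]_{(\mathfrak m_{R_0},u)},\qquad I=I_0R+(u_1,\dots,u_g).$$
Then $R$ has depth $g$ and dimension $h$. The ideal $I$ is $\mathfrak m_R$-primary and is minimally generated by $n$ elements. Since $u$ is an $R$-regular sequence, $I$ has the same Koszul homology algebra as $I_0$, so it is q.c.i.

By flat base change, $R/I_0R$ is totally reflexive over $R$. The sequence $u$ is regular on this module. So $K(u)\otimes_RR/I_0R$ is a resolution of $R/I$ of length $g$ by totally reflexive modules. Hence $\operatorname{G-dim}_RR/I\le g$, and 4.2 gives $\operatorname{Gid}_R(R/I)^\vee\le g$.

(2) By a theorem of Heitmann [He], every complete local ring that contains $\mathbb Q$ and has depth at least two is the completion of a local unique factorization domain. Apply this to the completion of the ring in (1), with $k=\mathbb Q$. Then use 4.1 and 4.2.

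For the last assertion, let $I$ be any $\mathfrak m_R$-primary q.c.i. ideal, with associated triple $(g,h,n)$. We always have $g\le h\le n$. If $h=n$, the minimal generators of $I$ form a system of parameters, so their Koszul complex has positive Euler characteristic [BH, §4.7]. This Euler characteristic equals $\ell(R/I)\sum_i(-1)^i\binom ri$, where $r$ is the rank of $H_1$ over $R/I$. Therefore $r=0$. So the generators form a regular sequence, and $g=n$. ∎

### Proof of Corollary C

Write $Q=P/(f_1,\dots,f_c)$ with $P$ regular. Since $\operatorname{Tor}^P_q(Q,N)\cong N^{\binom cq}$, there is a spectral sequence
$$\operatorname{Tor}_p^Q(M,N)^{\binom cq}\Longrightarrow\operatorname{Tor}^P_{p+q}(M,N).$$
It has finitely many nonzero terms, all of finite length. Taking Euler characteristics gives
$$\chi^P(M,N)=\chi^Q(M,N)\sum_q(-1)^q\binom cq=0.$$
Serre [Se, Chapter V] proved that, over a regular local ring $P$ containing a field, $\dim M+\dim N\le\dim P$, and that $\chi^P(M,N)>0$ when equality holds. Hence $\dim M+\dim N\le\dim P-1=\dim Q+c-1$.

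For sharpness, apply Steps 1–3 of Section 4 with $n=c$ and $B=P=k[x_1,\dots,x_{c-1}]_{(x)}$. This gives a complete intersection $Q$ of codimension $c$ and a module-finite $Q$-algebra $R$ of dimension $c-1$ and finite projective dimension. The two rings have the same residue field, so $R$ is generated as a $Q$-algebra by elements $r_1,\dots,r_e\in\mathfrak m_R$.

Let $Q'=Q[z_1,\dots,z_e]_{(\mathfrak m_Q,z)}$, and map it onto $R$ by $z_i\mapsto r_i$. The ring $Q'$ is again a complete intersection of codimension $c$. The $Q[z]$-module $R[z]$ has finite projective dimension, and the Koszul complex on the $z_i-r_i$ resolves $R$ by finite sums of copies of $R[z]$. So $\operatorname{pd}_{Q'}R<\infty$.

Take the cyclic $Q'$-modules $M=R$ and $N=Q'/(X)Q'$. Then $M\otimes_{Q'}N=R/I$ has finite length, $\dim M=c-1$, and $\dim N=\dim Q'$. ∎

### What is not settled here

All our counterexamples to Questions 1–4 have nonreduced completions. In particular, the non-Cohen–Macaulay factorial domains in Corollary B are not excellent. We do not know whether there are counterexamples among complete local domains. The construction also does not preserve gradings, and for Question 4 this is unavoidable by [AHS, Theorem 4.1].

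## References

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[AF] L. L. Avramov and H.-B. Foxby, *Ring homomorphisms and finite Gorenstein dimension*, Proc. London Math. Soc. 75 (1997), 241–270.

[AHS] L. L. Avramov, I. B. Henriques and L. M. Şega, *Quasi-complete intersection homomorphisms*, Pure Appl. Math. Q. 9 (2013); arXiv:1010.2143.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

[C] L. W. Christensen, *Gorenstein dimensions*, Lecture Notes in Math. 1747, Springer, 2000.

[CFH] L. W. Christensen, H.-B. Foxby and H. Holm, *Beyond totally reflexive modules and back*, in: Commutative Algebra: Noetherian and Non-Noetherian Perspectives, Springer, 2011, 101–143.

[DHM] S. P. Dutta, M. Hochster and J. E. McLaughlin, *Modules of finite projective dimension with negative intersection multiplicities*, Invent. Math. 79 (1985), 253–291.

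[DMTT] K. Divaani-Aazar, F. Mohammadi Aghjeh Mashhad, E. Tavanfar and M. Tousi, *On the New Intersection Theorem for totally reflexive modules*, arXiv:1401.5716.

[EJ] E. E. Enochs and O. M. G. Jenda, *Gorenstein injective and projective modules*, Math. Z. 220 (1995), 611–633.

[Fa] H. Faridian, *Gorenstein homology and finiteness properties of local (co)homology*, arXiv:2010.03013.

[FF] H.-B. Foxby and A. J. Frankild, *Cyclic modules of finite Gorenstein injective dimension and Gorenstein rings*, Illinois J. Math. 51 (2007), 67–82.

[GHT] S. Goto, F. Hayasaka and R. Takahashi, *On vanishing of certain Ext modules*, arXiv:math/0701195.

[He] R. C. Heitmann, *Characterization of completions of unique factorization domains*, Trans. Amer. Math. Soc. 337 (1993), 379–387.

[Ho] M. Hochster, *The dimension of an intersection in an ambient hypersurface*, in: Algebraic Geometry, Lecture Notes in Math. 862, Springer, 1981, 93–106.

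[KC] N. KC, *Modules with unbalanced support*, arXiv:2610.40854.

[KS] A. R. Kustin and L. M. Şega, *The structure of quasi-complete intersection ideals*, arXiv preprint, 2018.

[Ma] L. Ma, *Counterexamples to Peskine–Szpiro's conjectures on modules of finite projective dimension*, arXiv:2608.24018.

[NTY] T. Nakamura, R. Takahashi and S. Yassemi, *Little dimension and the improved new intersection theorem*, arXiv preprint, December 2018.

[Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992), 547–566.

[PS] C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.

[Ro] P. Roberts, *Le théorème d'intersection*, C. R. Acad. Sci. Paris Sér. I Math. 304 (1987), 177–180.

[RS] P. Roberts and V. Srinivas, *Modules of finite length and finite projective dimension*, Invent. Math. 151 (2003), 1–27.

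[Se] J.-P. Serre, *Local algebra*, Springer, 2000.

[SY] T. Sharif and S. Yassemi, *Special homological dimensions and intersection theorem*, Math. Scand. 96 (2005), 161–168.

[T1] R. Takahashi, *Some characterizations of Gorenstein local rings in terms of G-dimension*, Acta Math. Hungar. 104 (2004), 315–322.

[T2] R. Takahashi, *The existence of finitely generated modules of finite Gorenstein injective dimension*, Proc. Amer. Math. Soc. 134 (2006), 3115–3121.

[TT] R. W. Thomason and T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, in: The Grothendieck Festschrift III, Birkhäuser, 1990, 247–435.

[Y] S. Yassemi, *A generalization of a theorem of Bass*, Comm. Algebra 35 (2007), 249–251.
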